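\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Fixed points with small Engel sinks]{Optimal Fitting-height bounds for coprime actions whose fixed points have small Engel sinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $A$ act coprimely on a finite group $G$, and suppose that every element of $C_G(A)$ has a left or right Engel sink of cardinality at most $m$. We prove that the nilpotent residual of the normal closure of $C_G(A)$ has order bounded in terms of $m$ alone. If $A\ne1$ is soluble of composition length $\alpha$, it follows that $|G:F_{2\alpha}(G)|$ is bounded in terms of $m$ alone. Khukhro and Shumyatsky had bounded $|G:F_{2\alpha+2}(G)|$ in terms of $m$ and $|A|$, and left open whether the dependence on $|A|$ is necessary. For sinks of bounded rank we replace their Fitting height $4^\alpha+4\alpha+3$ by $2\alpha+2$, again removing the dependence on $|A|$. In each case we determine the optimal Fitting height exactly in terms of the optimal height for fixed-point-free actions of $A$.
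\end{abstract}

\maketitle

\section{Introduction}

Groups are finite unless stated otherwise. Write $[x,{}_ng]=[\dots[[x,g],g],\dots,g]$, with $n$ copies of $g$. A \emph{left Engel sink} of $g\in G$ is a subset that contains, for each $x\in G$, the commutators $[x,{}_ng]$ for all sufficiently large $n$. A \emph{right Engel sink} is defined in the same way using $[g,{}_nx]$. Every element has a smallest left sink and a smallest right sink. A group has \emph{rank} at most $r$ if all its subgroups are $r$-generated. The rank of a sink is the rank of the subgroup it generates.

We denote by $F_i(G)$ the terms of the Fitting series, by $h(G)$ the Fitting height, by $S(G)$ the soluble radical, and by $\gamma_\infty(G)$ the nilpotent residual. ``$m$-bounded'' means ``bounded above by a function of $m$ only''. Throughout, $A$ is a group acting on $G$ by automorphisms, not necessarily faithfully, with $(|A|,|G|)=1$, and $GA$ is the semidirect product.

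\subsection*{Previous results}
Let $A$ be soluble, of composition length $\alpha=\alpha(A)$. Khukhro and Shumyatsky \cite{KS23} proved the following.
\begin{itemize}
\item If all elements of $C_G(A)$ have left Engel sinks of cardinality at most $m$, or all have right Engel sinks of cardinality at most $m$, then $|G:F_{2\alpha+2}(G)|$ is $(|A|,m)$-bounded.
\item If the sinks instead have rank at most $r$, then $G/F_{4^\alpha+4\alpha+3}(G)$ has $(|A|,r)$-bounded rank. It has $(|A|,r)$-bounded order if $G$ is soluble.
\end{itemize}
They left open whether the dependence on $|A|$ in the first statement can be removed. They had shown that it can when $|A|$ is a prime \cite{KS22}: then $G$ has a subgroup of $m$-bounded index that is metanilpotent for left sinks and nilpotent for right sinks. To our knowledge these are the best previous results on the problem. Strong results on the sink of a \emph{single} element were obtained in \cite{GT,KST} and recently in \cite{KS26}, and we use them below.

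\subsection*{New results}
Our first theorem is structural and holds for arbitrary, possibly insoluble, $A$. Here and below, the choice in ``left or right'' may depend on the element.

\begin{main}\label{A}
Suppose that every element of $C=C_G(A)$ has a left or right Engel sink in $G$ of cardinality at most $m$. Then $\gamma_\infty(\langle C^G\rangle)$ has $m$-bounded order. Moreover, $G$ has a soluble $A$-invariant normal subgroup $H$ of $m$-bounded index such that $C_H(A)\le F(H)$.
\end{main}

Conversely, $\gamma_\infty(\langle C^G\rangle)$ is a left Engel sink of every element of $C$. So Theorem~\ref{A} characterizes the coprime actions whose fixed points have bounded left sinks.

Let $f(A)$ be the supremum of $h(Y)$ over all soluble groups $Y$ on which $A$ acts coprimely with $C_Y(A)=1$. If $A\neq1$, then $f(A)\ge1$, as the augmentation ideal of $\F_pA$ for $p\nmid|A|$ shows. If $A\ne1$ is soluble, then
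\begin{equation}\label{e-f}
f(A)\le 2\alpha(A)-1.
\end{equation}
Indeed, let $A_1$ be a normal subgroup of prime index. Then $C_Y(A_1)$ is nilpotent by Thompson's theorem \cite{Th}, and $h(Y)\le2\alpha(A_1)+h(C_Y(A_1))$ by Turull's theorem \cite{Tu}. It is a well-known conjecture that $f(A)=\alpha(A)$ for soluble $A$. This is known, for example, for abelian $A$ \cite{Be,Gr}.

\begin{main}\label{B}
Let $A\neq1$ and $f=f(A)<\infty$.
\begin{enumerate}
\item[(a)] If every element of $C_G(A)$ has a left or right Engel sink of cardinality at most $m$, then $|G:F_{f+1}(G)|$ is $m$-bounded.
\item[(b)] If every element of $C_G(A)$ has a right Engel sink of cardinality at most $m$, then $|G:F_f(G)|$ is $m$-bounded.
\end{enumerate}
\end{main}

\begin{main}\label{C}
Let $A\neq1$ and $f=f(A)<\infty$.
\begin{enumerate}
\item[(a)] If every element of $C_G(A)$ has a left or right Engel sink of rank at most $r$, then $|S(G):F_{f+3}(G)|$ and the rank of $G/F_{f+3}(G)$ are $r$-bounded.
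\item[(b)] If every element of $C_G(A)$ has a right Engel sink of rank at most $r$, then $|S(G):F_{f+2}(G)|$ and the rank of $G/F_{f+2}(G)$ are $r$-bounded.
\end{enumerate}
\end{main}

The bounds on indices and ranks do not depend on $A$ in any way. All four Fitting heights are best possible for \emph{every} such $A$, even if dependence on $A$ is allowed (Section~\ref{s-ex}). By \eqref{e-f}, the comparison for soluble $A\ne1$ is as follows.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c}
Sinks & Height in \cite{KS23} & Optimal height & For abelian $A$\\ \hline
left, bounded cardinality & $2\alpha+2$ & $f+1\le2\alpha$ & $\alpha+1$\\
right, bounded cardinality & $2\alpha+2$ & $f\le2\alpha-1$ & $\alpha$\\
left, bounded rank & $4^\alpha+4\alpha+3$ & $f+3\le2\alpha+2$ & $\alpha+3$\\
right, bounded rank & $4^\alpha+4\alpha+3$ & $f+2\le2\alpha+1$ & $\alpha+2$
\end{tabular}
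\end{center}

The proof in \cite{KS23} uses the Hartley--Isaacs theorem, whose bounds depend on $|A|$. Our main new tool is instead the following statement about orbits of vectors. It is uniform in $A$, and its proof does not use the classification of finite simple groups.

\begin{main}\label{D}
Let $q$ be a prime not dividing $|A|$, let $X$ be a finite $\F_q[GA]$-module, and let $\Omega\subseteq X$ be a $GA$-orbit. If at least one and at most $s$ vectors of $\Omega$ lie outside $[X,A]$, then $|\Omega|$ is $s$-bounded.
\end{main}

\section{Tools}

We use Clifford's theorem freely, together with the following known results.

\begin{enumerate}
\item[(T1)] \emph{Coprime action} \cite[Chapter~3]{Is}. If $N\trianglelefteq G$ is $A$-invariant, then $C_{G/N}(A)=C_G(A)N/N$. Every $A$-invariant $p$-subgroup lies in an $A$-invariant Sylow $p$-subgroup. If $GA$ acts on a set on which $G$ is transitive, then $A$ has fixed points, and $C_G(A)$ is transitive on them.

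\item[(T2)] If $C_G(A)=1$, then $G$ is soluble \cite{WC}.

\item[(T3)] If all elements of a group $N$ have left Engel sinks of cardinality at most $n$, then $|\gamma_\infty(N)|$ is $n$-bounded \cite[Theorem~3.1]{KS18}.

\item[(T4)] Let $\varphi$ be an automorphism of a group $X$ with $X=[X,\varphi]$, and let $E$ be the smallest left or the smallest right Engel sink of $\varphi$ in $X\langle\varphi\rangle$.
\begin{enumerate}
\item[(i)] $|X|$ is $|E|$-bounded \cite[Theorems~1.1 and 1.4]{KS26}.
\item[(ii)] If $X$ is soluble, then $X=\langle E\rangle$ (\cite[Theorem~1.4]{GT} and \cite[Proposition~3.1]{KST}).
\end{enumerate}

\item[(T5)] A $p$-group $P$ has a \emph{critical subgroup}: a characteristic subgroup $L$ such that $L/Z(L)$ is elementary abelian and $[P,L]\le Z(L)=C_P(L)$ \cite[Theorem~5.3.11]{Go}.

\item[(T6)] \emph{Jordan's theorem} \cite[\S3.3]{DM}. If a primitive permutation group has a nontrivial element moving at most $d$ points, then it contains the alternating group or has $d$-bounded degree.

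\item[(T7)] \emph{The finite unions theorem} \cite[\S3.4]{GRS}. For every $k$ there is $n$ with the following property. Whenever the nonempty subsets of $\{1,\dots,n\}$ are coloured with $k$ colours, there are three pairwise disjoint nonempty subsets whose seven nonempty unions have the same colour.
\end{enumerate}

Theorems~\ref{A}--\ref{C} depend on the classification through the results they quote. The preprint \cite{KS26} is not needed for Theorems~\ref{C} and~\ref{D}. By (T1), our hypotheses on sinks pass to $A$-invariant sections of $G$.

The use of the following subnormal subgroup is standard in this subject; see \cite{GT,KST}.

\begin{lemma}\label{l-sub}
Let $c\in G$, and let $D$ be the smallest subnormal subgroup of $G$ containing $c$.
\begin{enumerate}
\item[(a)] If $c$ has a left or right Engel sink of cardinality at most $m$, then $|D'|$ is $m$-bounded.
\item[(b)] If $G$ is soluble and $c$ has a left or right Engel sink of rank at most $r$, then $D$ has rank at most $r+1$.
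\end{enumerate}
\end{lemma}

\begin{proof}
By minimality $D=\langle c^D\rangle=\langle c\rangle[D,c]$. Hence $D'=[D,c]=[D',c]$. The smallest sinks of the automorphism of $D'$ induced by $c$ coincide with those of $c$ in $D$. Now apply (T4).
\end{proof}

\begin{lemma}\label{l-count}
\begin{enumerate}
\item[(a)] Let $C_1,\dots,C_k$ be proper subgroups of a group $C$, not necessarily distinct. If every element of $C$ lies outside $C_i$ for at most $l$ indices $i$, then $k\le2l$.
\item[(b)] Let $GA$ act transitively on a set $\Omega$, and let $\sigma\in\Omega$ satisfy $|\sigma A|\le s$. If $|\sigma T|\le n$ for every $A$-invariant Sylow subgroup $T$ of $G$, then $|\Omega|\le s\cdot n!$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $k|C|/2\le\sum_i|C\setminus C_i|\le l|C|$.

(b) The set $\Omega=\sigma AG$ is a union of at most $s$ orbits of $G$, all of the same length. If $T$ is a Sylow $t$-subgroup, then the $t$-part of $|\sigma G|$ divides $|\sigma T|$. By (T1) it follows that $|\sigma G|$ divides $n!$.
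\end{proof}

\section{Proof of Theorem~\ref{D}}

Groups act on the right. In this section $q\nmid|A|$ and $e=|A|^{-1}\sum_{a\in A}a\in\F_qA$. On any module $X$, the element $e$ is the projection onto $C_X(A)$ with kernel $[X,A]$.

We first prove an analogue of Theorem~\ref{D} for systems of imprimitivity. The replacement of a coset space by a module is an idea of Hartley and Turull \cite{HT}.

\begin{lemma}\label{l-imp}
Let $X=\bigoplus_{\theta\in\Theta}X_\theta$ be an $\F_q[GA]$-module whose summands are permuted transitively by $GA$. Put $\Theta^0=\{\theta: X_\theta e\ne0\}$.
\begin{enumerate}
\item[(a)] Some vector of $C_X(A)$ has nonzero $\theta$-component for every $\theta\in\Theta^0$.
\item[(b)] If $1\le|\Theta^0|\le s$, then $|\Theta|$ is $s$-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Theta^0$ is $A$-invariant. Averaging first over the stabilizer $A_\theta$ and then over its cosets shows that
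\[
\theta\in\Theta^0\iff C_{X_\theta}(A_\theta)\neq0 .
\]
For (a), choose a nonzero vector of $C_{X_\theta}(A_\theta)$ for one $\theta$ in each $A$-orbit on $\Theta^0$, and add up the distinct $A$-conjugates of these vectors.

For (b), fix $\theta\in\Theta^0$ and a nontrivial $A$-invariant Sylow $t$-subgroup $T$. By Lemma~\ref{l-count}(b) it suffices to bound $|\theta T|$. Let $A_1$ be the setwise stabilizer of $\theta T$ in $A$. It contains $A_\eta$ for every $\eta\in\theta T$. By (T1), $A_1$ fixes a point of $\theta T$; let $T_0$ be the stabilizer of this point in $T$. Multiplying $T_0$ by the terms of the lower exponent-$t$ central series of $T$, we obtain an $A_1$-invariant chain $T_0\trianglelefteq T_1\trianglelefteq\dots\trianglelefteq T_k=T$ with elementary abelian factors. Let $W=\bigoplus_iT_i/T_{i-1}$, an $\F_tA_1$-module.

By (T1), the number of fixed points on $\theta T$ of any subgroup $B\le A_1$ is
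\[
|C_T(B):C_{T_0}(B)|=\prod_i|C_{T_i/T_{i-1}}(B)|=|C_W(B)|.
\]
A finite $A_1$-set is determined by the numbers of fixed points of all subgroups. Hence $\theta T\cong W$ as $A_1$-sets. Let $w\in W$ correspond to $\theta$, and let $W'$ be the span of $wA_1$. Then $\dim W'\le s$. By Maschke's theorem, $W=W'\oplus W''$ for some submodule $W''$.

Let $\eta\in\theta T$ correspond to $\lambda w+w''$, where $\lambda\in\F_t^\times$ and $w''\in W''$. Then $B:=A_\eta\le A_\theta$. By (T1), $\eta=\theta g$ for some $g\in C_T(B)$. Therefore $C_{X_\eta}(B)=C_{X_\theta}(B)g\ne0$, and $\eta\in\Theta^0$. Thus $|W''|\le s$, and also $t-1\le s$ if $w\ne0$. In all cases $|\theta T|=|W|\le s(s+1)^s$.
\end{proof}

The next lemma says that, for certain groups of class two, a random translation has a definite chance of keeping the $A$-orbits in a small set apart. Its final step is modelled on the familiar proof that a nonzero polynomial of low degree is nonzero on a positive proportion of points.

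\begin{lemma}\label{l-good}
For every $s$ there is $\varepsilon(s)>0$ with the following property. Let $t\nmid|A|$ be a prime, and let $A$ act on a $t$-group $L$ such that $L/Z(L)$ is elementary abelian. Let $LA$ act on a finite set $\Omega$, and let $\Sigma\subseteq\Omega$ be $A$-invariant with $|\Sigma|\le s$. Call $g\in L$ \emph{good} if, for all $\delta,\delta'\in\Sigma$,
\[
\delta'g\in\delta gA\ \Longrightarrow\ \delta'\in\delta A .
\]
Then at least $\varepsilon(s)|L|$ elements of $L$ are good.
\end{lemma}

\begin{proof}
Let $R=\mathbb Z_{(t)}$ be the localization of $\mathbb Z$ at $t$, and let $J$ be the augmentation ideal of $RL$. Consider the $R[LA]$-module $M=R\Omega/(R\Omega)J^3$ and the natural equivariant map $\iota:\Omega\to M$.

\smallskip
\emph{Step 1: $\iota$ is injective.}
Points in different $L$-orbits are distinct even modulo $(R\Omega)J$. So let $\omega\in\Omega$, $U=L_\omega$ and $y\in L\setminus U$. We must show that $\iota(\omega y)\ne\iota(\omega)$. Let $\mathbb T=\mathbb Q/R$ be the infinite Pr\"ufer $t$-group. It suffices to find $\phi:L\to\mathbb T$ such that
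\begin{itemize}
\item $\beta(x,x')=\phi(xx')-\phi(x)-\phi(x')$ is a homomorphism in each variable;
\item $\phi(ux)=\phi(x)$ for all $u\in U$ and $x\in L$;
\item $\phi(y)\neq0$.
\end{itemize}
Indeed, the first condition gives $\phi(1)=0$. It also shows that the $R$-linear extension of $\phi$ vanishes on $J^3$, since its value at $(x-1)(x'-1)(x''-1)$ is $\beta(xx',x'')-\beta(x,x'')-\beta(x',x'')$. The map sending $\omega x$ to $\phi(x)$, and the other $L$-orbits to $0$, then induces a homomorphism $M\to\mathbb T$ that separates $\iota(\omega y)$ from $\iota(\omega)$.

Write $Z=Z(L)$. If $y\notin UZ$, take a homomorphism $\phi:L\to L/UZ\to\mathbb T$ with $\phi(y)\ne0$. Otherwise we may assume that $y\in Z\setminus U$. Choose a homomorphism $\psi:Z\to\mathbb T$ with $\psi(U\cap Z)=0$ and $\psi(y)\neq0$. Choose $x_1,\dots,x_d\in L$ giving a basis of $L/Z$, where $x_1,\dots,x_l\in U$ give a basis of $UZ/Z$. Choose $\xi_i\in\mathbb T$ with $t\xi_i=\psi(x_i^t)$, taking $\xi_i=0$ for $i\le l$. The formula
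\[
\phi(zx_1^{k_1}\cdots x_d^{k_d})=\psi(z)+\sum_ik_i\xi_i\qquad(z\in Z,\ k_i\in\mathbb Z)
\]
is well defined by the choice of the $\xi_i$, and $\phi(y)\ne0$. If $x$ and $x'$ have exponents $k_i$ and $k_i'$, then collecting the product $xx'$ gives
\[
\beta(x,x')=\sum_{i>j}k_ik_j'\,\psi([x_i,x_j]).
\]
As $[x_i,x_j]^t=1$, this is a homomorphism in each variable. An element $u\in U$ can be written with $z\in U\cap Z$ and $k_i=0$ for $i>l$. Hence $\phi(u)=0$ and $\beta(u,x)=0$ for all $x$, so that $\phi(ux)=\phi(x)$. This completes Step~1.

\smallskip
\emph{Step 2: boundedly many equations.}
Let $A_0$ be the pointwise stabilizer of $\Sigma$ in $A$, so that $|A:A_0|\le s!$. Put $e_0=|A_0|^{-1}\sum_{a\in A_0}a\in RA$. For every triple $\tau=(\delta,\delta',aA_0)$ with $\delta,\delta'\in\Sigma$, $\delta'\notin\delta A$ and $a\in A$, define an $R$-linear map
\[
P_\tau:RL\to M,\qquad P_\tau(x)=\bigl(\iota(\delta)xa-\iota(\delta')x\bigr)e_0 .
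\]
There are at most $s^2s!$ triples. Each $P_\tau$ vanishes on $J^3$, and $P_\tau(1)=\iota(\delta a)-\iota(\delta')\ne0$ by Step~1. If $g\in L$ is not good, then $P_\tau(g)=0$ for some $\tau$.

\smallskip
\emph{Step 3: counting.}
Let $n$ be given by (T7) for $s^2s!$ colours. For $g_1,\dots,g_n\in L$ and $I\subseteq\{1,\dots,n\}$, put $g_I=\prod_{i\in I}g_i$, with products taken in increasing order. We claim that $g_I$ is good for some nonempty $I$.

Suppose not, and colour each nonempty $I$ by a triple $\tau$ with $P_\tau(g_I)=0$. Take disjoint nonempty sets $I_1,I_2,I_3$ whose seven unions have the same colour $\tau$. Write $I_S=\bigcup_{j\in S}I_j$, and consider
\[
\rho=\sum_{S\subseteq\{1,2,3\}}(-1)^{|S|}g_{I_S}.
\]
Expand each term using $g_I=\sum_{K\subseteq I}\prod_{i\in K}(g_i-1)$. The contributions of a set $K$ to $\rho$ cancel unless $K$ meets all of $I_1,I_2,I_3$. Hence $\rho\in J^3$, and $0=P_\tau(\rho)=P_\tau(1)$. This contradiction proves the claim.

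If the $g_i$ are independent and uniformly distributed in $L$, then every $g_I$ with $I\ne\varnothing$ is uniformly distributed. By the claim, the proportion of good elements is at least $\varepsilon(s):=2^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Put $\Sigma=\{\omega\in\Omega:\omega e\neq0\}$. This set is $A$-invariant, and $1\le|\Sigma|\le s$. Fix $\sigma\in\Sigma$. By Lemma~\ref{l-count}(b), we may replace $G$ by a nontrivial $A$-invariant Sylow $t$-subgroup $T$, replace $\Omega$ by $\sigma TA$, and replace $X$ by the span of $\Omega$.

If $L\le T$ is normal in $TA$, then all $L$-orbits on $\Omega$ have the same length $\ell$. Counting the elements that take one given point of $\Sigma$ to another, we get
\begin{equation}\label{e-meet}
|\{g\in L:\Sigma g\cap\Sigma\ne\varnothing\}|\le s^2|L|/\ell .
\end{equation}
For an $A$-orbit $O\subseteq\Sigma$, let $v_O$ be the sum of its elements. Then $v_O=|O|\,\omega e\neq0$ for $\omega\in O$.

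\smallskip
\emph{Case 1: $t=q$.} The augmentation ideal $J$ of $\F_qT$ is nilpotent, and the subspaces $XJ^i$ are $A$-invariant. Choose $i\ge0$ with $v_O\in XJ^i\setminus XJ^{i+1}$. For every $g\in T$ we have $v_Oge\equiv v_O\pmod{XJ^{i+1}}$. So $v_Oge\ne0$, and $Og$ meets $\Sigma$. By \eqref{e-meet}, the $T$-orbits have length at most $s^2$, and $|\Omega|\le s^3$.

\smallskip
\emph{Case 2: $t\ne q$.} Now $X$ is completely reducible, so it has an irreducible quotient $\bar X$ with $\bar Xe\neq0$. The image $\bar\Omega$ of $\Omega$ spans $\bar X$, so it contains vectors not annihilated by $e$. Their preimages in $\Omega$ lie in $\Sigma$. Hence there are at most $s$ such vectors, and the fibres of $\Omega\to\bar\Omega$, which have equal size, have size at most $s$. We may therefore assume that $X$ is irreducible. Factoring out $C_T(X)$, we may also assume that $T$ is faithful. Since $|\Omega|\le s|T|$, it suffices to bound $|T|$.

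Let $L$ be a critical subgroup of $T$, and let $\ell$ be the length of its orbits on $\Omega$. Fix an $A$-orbit $O\subseteq\Sigma$, and let $g\in L$ be good in the sense of Lemma~\ref{l-good}. Let $u$ be the sum of the elements of the $A$-invariant set $O'=OgA$. Since $g$ is good, $O'g^{-1}\cap\Sigma=O$. Therefore
\[
ug^{-1}e=\sum_{\omega\in O}\omega e=v_O\ne0 .
\]
Thus $ue=u\neq0$, so $O'$ meets $\Sigma$. As $\Sigma$ is $A$-invariant, $Og$ meets $\Sigma$ too. Lemma~\ref{l-good} and \eqref{e-meet} now give $\ell\le s^2/\varepsilon(s)$.

Let $X=\bigoplus_{\theta\in\Theta}X_\theta$ be the decomposition into homogeneous components for $L$. Let $\pi_\theta\in\F_qL$ act as the projection onto $X_\theta$. If $X_\theta e\neq0$, then $\omega\pi_\theta e\ne0$ for some $\omega\in\Omega$. This forces $\omega\in\Sigma L$, so the span of $\Sigma L$ contains the nonzero vector $\omega\pi_\theta\in X_\theta$. That span has dimension at most $s\ell$. Hence $1\le|\Theta^0|\le s\ell$, and $|\Theta|$ is $s$-bounded by Lemma~\ref{l-imp}.

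For each $\theta$ choose $\omega_\theta\in\Omega$ with $\omega_\theta\pi_\theta\ne0$. The kernel of $L$ on the orbit $\omega_\theta L$ centralizes a nonzero $L$-submodule of $X_\theta$, and hence all of $X_\theta$. It follows that $|L|\le(\ell!)^{|\Theta|}$. Finally, $C_T(L)\le L$, so $|T|$ is $s$-bounded.
\end{proof}

\section{Proof of Theorem~\ref{A}}

The first lemma is a quantitative form of an argument familiar from the theory of finitary linear groups.

\begin{lemma}\label{l-lin}
Let $W$ be a finite vector space over $\F_p$, and let $M\neq1$ be an irreducible subgroup of $GL(W)$ generated by subnormal subgroups $D$ with $|[W,D]|\le n$. Then $|W|$ is $n$-bounded.
\end{lemma}

\begin{proof}
Suppose first that $M$ permutes the summands of a decomposition $W=W_1\oplus\dots\oplus W_k$ into $k\ge2$ nonzero subspaces. Choose $k$ minimal, so that the permutation action is primitive. One of the generating subgroups $D$ moves some summands, say exactly $d\ge2$ of them. If $U$ is the sum of a $D$-orbit of length $j\ge2$ containing $W_i$, then $U=W_i+[U,D]$, so $|[U,D]|\ge|W_1|^{j-1}\ge|W_1|^{j/2}$. Hence $|W_1|^{d/2}\le n$, which bounds $|W_1|$ and $d$. By (T6), either $k$ is bounded, or $k\ge5$ and $M$ induces the alternating or symmetric group. In the latter case the image of $D$, being nontrivial and subnormal, is transitive, so $k=d$. Thus $|W|$ is bounded.

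Otherwise every normal subgroup of $M$ is homogeneous on $W$. Therefore
\begin{equation}\label{e-hom}
W=[W,S]\qquad\text{whenever }1\ne S\trianglelefteq N\trianglelefteq M .
\end{equation}
Choose a minimal subnormal subgroup $S$ of $M$ inside a nontrivial generating subgroup $D$. Then $S$ is simple and $|[W,S]|\le n$. If $S$ is nonabelian, it is normal in $\langle S^M\rangle$, and \eqref{e-hom} gives $|W|\le n$.

If $S=\langle y\rangle$ has prime order $t$, then $y\in O_t(M)$. Let $L$ be a critical subgroup of $O_t(M)$. By (T5), either $y\in Z(L)$, or $1\ne[x,y]\in Z(L)$ for some $x\in L$. So $Z(L)$ contains an element $z\ne1$ that is a product of at most two conjugates of $y^{\pm1}$. By \eqref{e-hom}, $|W|=|[W,z]|\le n^2$.
\end{proof}

\begin{prop}\label{p-irr}
Let $V$ be an irreducible $\F_p[GA]$-module on which $G$ acts faithfully. Suppose that $C=C_G(A)\ne1$ and that every element of $C$ lies in a subnormal subgroup $D$ of $G$ with $|[V,D]|\le n$. Then $|V|$ is $n$-bounded.
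\end{prop}

\begin{proof}
Put $N=\langle C^G\rangle$ and $l=\log_2n$. Then $N\trianglelefteq GA$ and $C_V(N)=0$. Let $V=\bigoplus_{\theta\in\Theta}V_\theta$ be the decomposition into homogeneous components for $N$.

The group $N$ is generated by conjugates of the subgroups $D\cap N$. By Lemma~\ref{l-lin}, the irreducible $N$-submodules of $V$ have $n$-bounded order. Each has multiplicity at most $l$, because some conjugate $x$ of an element of $C$ acts nontrivially on it and $|[V,x]|\le n$. Hence $|V_\theta|\le b$ for some $n$-bounded integer $b$. It remains to bound $|\Theta|$.

Each element of $C$ acts nontrivially on at most $l$ components. By Lemma~\ref{l-count}(a), the set $\Delta=\{\theta:[V_\theta,C]\ne0\}$ has size at most $2l$.

Choose $c\in C$ of prime order $q$, possibly equal to $p$. Let $Q$ be an $A$-invariant Sylow $q$-subgroup of $N$ containing $c$, and put $H=N_G(Q)$. By the Frattini argument $G=NH$, so $HA$ is transitive on $\Theta$. Put $K_\theta=C_Q(V_\theta)$, $Q_0=Q$ and $Q_{i+1}=\Phi(Q_i)$. The subgroups $B_i=\bigcap_\theta Q_iK_\theta$ are normal in $HA$ and descend from $Q$ to $1$. Choose $i$ with $c\in B_i\setminus B_{i+1}$, and put
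\[
B=B_i,\qquad X=\operatorname{Hom}(B,\F_q),\qquad
\Lambda_\theta=\{\mu\in X:\mu(B\cap K_\theta)=0\}.
\]
The group $HA$ acts on $X$ and permutes the sets $\Lambda_\theta$ as it permutes their indices. Also $|\Lambda_\theta|\le|Q:K_\theta|\le b!$.

For some $\theta$, the element $c$ has nontrivial image in the elementary abelian group $Q_iK_\theta/Q_{i+1}K_\theta$. So there is $\lambda\in\Lambda_\theta$ with $\lambda(c)\neq0$. Let $\Omega$ be the $HA$-orbit of $\lambda$. It is contained in $\bigcup_\theta\Lambda_\theta$ and meets every $\Lambda_\theta$.

The module $X$ is dual to $B/\Phi(B)$. By (T1), a vector $\mu\in X$ lies outside $[X,A]$ if and only if it does not vanish on $C_B(A)$. In particular $\lambda\notin[X,A]$, and
\[
\Omega\setminus[X,A]\subseteq\bigcup_{\theta\in\Delta}\Lambda_\theta .
\]
The right-hand side has at most $2l\cdot b!$ elements. By Theorem~\ref{D}, $|\Omega|$ is $n$-bounded.

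If $\lambda\in\Lambda_\theta$, then $c\notin K_\theta$. So $\lambda$, and hence every element of $\Omega$, lies in $\Lambda_\theta$ for at most $l$ indices $\theta$. Therefore $|\Theta|\le l|\Omega|$.
\end{proof}

By Lemma~\ref{l-sub}(a), Theorem~\ref{A} follows from the next result.

\begin{theorem}\label{t-core}
Suppose that every element of $C=C_G(A)$ lies in a subnormal subgroup $D$ of $G$ with $|D'|\le n$. Put $N=\langle C^G\rangle$. Then $|\gamma_\infty(N)|$ is $n$-bounded, and $G$ has a soluble $A$-invariant normal subgroup $H$ of $n$-bounded index with $C_H(A)\le F(H)$.
\end{theorem}

\begin{proof}
Let $1=G_0<G_1<\dots<G_k=G$ be part of a chief series of $GA$, and put $V_i=G_i/G_{i-1}$.

Let $D$ be one of the given subgroups. Then $V_i=[V_i,D]\times U_i$ for a subgroup $U_i$ centralized by $D$. If $V_i$ is abelian, this holds because the subnormal subgroup $D$ acts completely reducibly. If $V_i$ is nonabelian, take $U_i$ to be the product of the simple factors outside the normal subgroup $[V_i,D]$. In both cases $[V_i,D,D]=[V_i,D]$.

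Since $D$ is subnormal, sufficiently long commutator subgroups $[G_i,D,\dots,D]$ lie in $D'\cap G_i$. Thus $[V_i,D]\le(D'\cap G_i)G_{i-1}/G_{i-1}$, and
\begin{equation}\label{e-prod}
\prod_i|[V_i,D]|\le|D'|\le n .
\end{equation}

Call $V_i$ \emph{exceptional} if $C$ does not centralize it. By \eqref{e-prod}, each element of $C$ centralizes all but at most $\log_2n$ factors. By Lemma~\ref{l-count}(a), there are at most $2\log_2n$ exceptional factors.

An abelian exceptional factor $V$ has $n$-bounded order by \eqref{e-prod}, (T1) and Proposition~\ref{p-irr} applied to $G/C_G(V)$. Now let $V$ be a nonabelian factor. For each simple direct factor $S$ of $V$, the group $N_A(S)$ has a nontrivial fixed point on $S$ by (T2). Taking products over the $A$-orbits of simple factors gives an element of $C_V(A)$ with all coordinates nontrivial. It is the image of some $c\in C$, and $V=[V,c]$. So $|V|\le n$ by \eqref{e-prod}.

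We have shown that the product $b$ of the orders of the exceptional factors is $n$-bounded. All other factors are centralized by $N$.

Fix $g\in N$, and let $E_i$ be the set of periodic points of the map $x\mapsto[x,g]$ on $G/G_i$. The natural map $E_{i-1}\to E_i$ has fibres of size at most $|V_i|$. It is injective if $V_i$ is not exceptional: then $[vx,g]=[x,g]$ for all $v\in V_i$, whereas $x\mapsto[x,g]$ is injective on $E_{i-1}$. Hence $|E_0|\le b$. Since $E_0$ is a left Engel sink of $g$, (T3) shows that $K=\gamma_\infty(N)$ has $n$-bounded order.

Finally, $H=C_G(K)$ is normal, $A$-invariant and of $n$-bounded index. The normal subgroup $H\cap N$ is nilpotent, since it is nilpotent modulo its central subgroup $H\cap K$. Therefore $C_H(A)\le H\cap N\le F(H)$. By (T1) and (T2), $H$ is soluble.
\end{proof}

\section{Proofs of Theorems~\ref{B} and \ref{C}}

In this section $A\ne1$ and $f=f(A)<\infty$, so that $f\ge1$.

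\begin{prop}\label{p-height}
Let $H$ be a soluble group on which $A$ acts coprimely with $C_H(A)\le F(H)$.
\begin{enumerate}
\item[(a)] We have $h(H)\le f+1$.
\item[(b)] If every fixed point of $A$ in $H/\Phi(H)$ has a right Engel sink in $H/\Phi(H)$ of cardinality at most $m$, then $|H:F_f(H)|$ is $m$-bounded.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) holds because $A$ acts fixed-point-freely on $H/F(H)$.

For (b) we use Gasch\"utz's theorems \cite[III.4.2 and III.4.5]{Hu}. Since $F(H/\Phi(H))=F(H)/\Phi(H)$, we may assume that $\Phi(H)=1$. Then $F(H)$ is abelian and completely reducible as an $H$-module. Averaging projections over $A$ shows that it is completely reducible as an $HA$-module. So we can write, additively,
\[
F(H)=U\oplus U',\qquad U=W_1\oplus\dots\oplus W_k,
\]
where $C_{U'}(A)=0$ and each $W_j$ is an irreducible $HA$-module with $C_{W_j}(A)\ne0$.

Now $C_H(A)\le U$, so $h(H/U)\le f$. As $U$ is central in $C_H(U)$ and $f\ge1$, it follows that $C_H(U)\le F_f(H)$. We must therefore bound the order of $\bar H=H/C_H(U)$. Since $\bar H$ is soluble, $F=F(\bar H)$ contains its centralizer, and it suffices to bound $|F|$.

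If $W_j$ has characteristic $p$, then $O_p(\bar H)$ acts trivially on it. So every $x\in F$ induces a coprime automorphism of each $W_j$, and the map $u\mapsto[u,x]$ permutes $[U,x]$. For $v\in C_U(A)$, the element $[v,x]$ therefore occurs infinitely often in the sequence $[v,{}_nx]$, and lies in every right sink of $v$. Hence the orbit $vF$ has at most $m$ elements.

Let $W_j=\bigoplus_{\theta\in\Theta_j}W_{j,\theta}$ be the decomposition into homogeneous components for $F$. Define $\Theta_j^0\ne\varnothing$ as in Lemma~\ref{l-imp}. By part (a) of that lemma, there is $v\in C_U(A)$ whose components $v_{j,\theta}$ are nonzero for all $j$ and all $\theta\in\Theta_j^0$. The $F$-submodule generated by the projection of $v$ to $W_j$ has dimension at most $m$ and contains every $v_{j,\theta}$. Thus $|\Theta_j^0|\le m$. By Lemma~\ref{l-imp}(b), $|\Theta_j|\le b$ for an $m$-bounded number $b$.

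Let $K$ be the kernel of $F$ on the orbit $vF$, so that $|F:K|\le m!$. For $\theta\in\Theta_j^0$, the group $K$ centralizes the $F$-submodule generated by $v_{j,\theta}$, and hence all of $W_{j,\theta}$. So, as $j$ and $\theta\in\Theta_j^0$ vary, there are at most $2^{m!}$ distinct subgroups $C_F(W_{j,\theta})$, each of index at most $m!$. Each has at most $b$ conjugates in $\bar HA$. The intersection of all these conjugates is $C_F(U)=1$. Hence $|F|$ is $m$-bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Apply Proposition~\ref{p-height} to the normal subgroup $H$ given by Theorem~\ref{A}, and use $F_i(H)\le F_i(G)$.
\end{proof}

The following fact is well known.

\begin{lemma}\label{l-rank}
If $D$ is soluble of rank at most $d$, then $|D:F_2(D)|$ is $d$-bounded.
\end{lemma}

\begin{proof}
Every chief factor $V$ of $D$ has dimension at most $d$. By Mal'cev's theorem \cite[\S15.1]{Ro}, the irreducible soluble linear group $D/C_D(V)$ has an abelian normal subgroup of $d$-bounded index. So for some $d$-bounded $k$, the subgroup $(D^k)'$ centralizes all chief factors and lies in $F(D)$. Thus $D/F_2(D)$ has exponent dividing $k$. A group of bounded rank and exponent has bounded order (see \cite[Lemma~2.6]{KS23}).
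\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By \cite[Proposition~4.2]{KS23}, which holds for arbitrary $A$, the hypothesis of (a) implies that $G/S(G)$ has $r$-bounded rank. So it suffices to prove the statements about indices. As $F_i(G)=F_i(S(G))$, we may assume that $G$ is soluble.

By Lemma~\ref{l-sub}(b), every $c\in C_G(A)$ lies in a subnormal subgroup $D$ of rank at most $r+1$. Subnormality gives $F_2(D)\le F_2(G)$. Put $\bar G=G/F_2(G)$. By Lemma~\ref{l-rank} and (T1), every element of $C_{\bar G}(A)$ lies in a subnormal subgroup of $\bar G$ of order at most $n$, where $n$ is $r$-bounded.

By Theorem~\ref{t-core}, $\bar G$ has an $A$-invariant normal subgroup $H$ of $r$-bounded index with $C_H(A)\le F(H)$. By Proposition~\ref{p-height}(a), $H\le F_{f+1}(\bar G)=F_{f+3}(G)/F_2(G)$. This proves (a).

Under the hypothesis of (b), let $v$ be a fixed point of $A$ in $H/\Phi(H)$. It has order at most $n$ and lies in the abelian normal subgroup $F(H)/\Phi(H)$. Its normal closure is therefore abelian of exponent at most $n$. The smallest right sink of $v$ lies in this normal closure and has rank at most $r$, so it has at most $n^r$ elements. By Proposition~\ref{p-height}(b), $|H:F_f(H)|$ is $r$-bounded. Hence so is $|G:F_{f+2}(G)|$.
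\end{proof}

\section{The Fitting heights are optimal}\label{s-ex}

Fix $A\ne1$ with $f=f(A)<\infty$. Let $Y$ be a group of Fitting height $f$ on which $A$ acts coprimely and fixed-point-freely. Choose a prime $p\nmid|YA|$, let $U$ be the regular $\F_p[YA]$-module, and put $Y_1=U\rtimes Y$. Then $F(Y_1)=U$, $h(Y_1)=f+1$ and $C_{Y_1}(A)\le U$. Below, $k$ is arbitrary and $A$ acts on direct products componentwise.

\subsection*{Theorem~\ref{B}}
In the direct power $G=Y_1^k$, all fixed points have left sink $\{1\}$, and $|G:F_f(G)|\ge2^k$. In $G=Y^k$, the only fixed point is $1$, and $|G:F_{f-1}(G)|\ge2^k$. So neither height in Theorem~\ref{B} can be lowered.

\subsection*{Theorem~\ref{C}}
Let $Z$ be $Y_1$ or $Y$, and put $d=|ZA|$. By Dirichlet's theorem there are nonabelian groups $S_1,\dots,S_k$, each of order a product of two primes, whose orders are coprime to each other and to $d$. Let $ZA$ permute the factors of the direct power $S_i^d$ regularly, and put
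\[
G=\prod_{i=1}^k(S_i^d\rtimes Z),\qquad K=\prod_{i=1}^kS_i^d .
\]
Then $A$ acts coprimely on $G$, $F_2(G)=K$ and $G/K\cong Z^k$. Both $K'$ and $K/K'$ are abelian of rank $d$. So $K$ has rank at most $2d$, independently of $k$.

If $Z=Y_1$, then $K$ is a left sink of every fixed point, and $G/F_{f+2}(G)$ is the $k$th direct power of a nontrivial group. If $Z=Y$, then $C_G(A)\le K$, so $K$ is a right sink of every fixed point, and $G/F_{f+1}(G)$ is the $k$th direct power of a nontrivial group. These quotients have unbounded order and rank. So neither height in Theorem~\ref{C} can be lowered.

\end{document}
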